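# INDICATORS THAT DETERMINE A HOPF ALGEBRA UP TO TWISTING

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $H$ be a semisimple Hopf algebra over $\mathbb C$. Kashina, Mason and Montgomery [KMM] computed the Frobenius-Schur indicator for cocentral abelian extensions, used it to distinguish Hopf algebras of dimension 16, and suggested that it would help with other classification problems. The indicator and its higher analogues [KSZ] are unchanged by Drinfeld twisting [NS], so the most they could determine is the twist class of $H$. In this paper we enlarge them to a family of numbers which does determine the twist class.

There is one number $\nu_\Gamma(H)$ for each system $\Gamma$ of disjoint curves on the boundary of a handlebody. Like the indicator, it is computed from Sweedler components of the integral, the antipode, and characters. The higher indicators correspond to a single curve on a solid torus. As an application, two finite groups are isocategorical exactly when they receive the same number of homomorphisms from every compact orientable 3-manifold group. We also show that handlebodies of bounded genus do not suffice. Finally, we give complete twist invariants for all finite-dimensional Hopf algebras in any characteristic. There traces must be replaced by dimensions of solution spaces.

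We fix some notation. Until Section 6 the field is $\mathbb C$ and Hopf algebras are semisimple, so that $S^2=\mathrm{id}$. We write $\Lambda$ for the integral with $\varepsilon(\Lambda)=1$ and $\chi_H$ for the regular character. The $n$th indicator of a module $V$ is $\nu_n(V)=\chi_V(\sum\Lambda_1\cdots\Lambda_n)$. A *twist* is an invertible $J\in H\otimes H$ with
$$(\Delta\otimes \mathrm{id})(J)(J\otimes1)=(\mathrm{id}\otimes\Delta)(J)(1\otimes J),\qquad(\varepsilon\otimes \mathrm{id})(J)=(\mathrm{id}\otimes\varepsilon)(J)=1.$$
The Hopf algebra $H^J$ is the algebra $H$ with comultiplication $J^{-1}\Delta(-)J$. We call $H$ and $K$ *twist equivalent* if $K\cong H^J$ for some $J$. This holds if and only if $\operatorname{Rep}H$ and $\operatorname{Rep}K$ are tensor equivalent [Sch].

Our main result is the following.

**Theorem 1.1.** *Two semisimple complex Hopf algebras $H$ and $K$ are twist equivalent if and only if $\nu_\Gamma(H)=\nu_\Gamma(K)$ for every diagram $\Gamma$.*

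We prove it for all fusion categories with positive dimensions (Theorem 4.3), so it also covers semisimple quasi-Hopf algebras.

The numbers $\nu_\Gamma$ are not themselves new. They are given by Kuperberg's formula [Ku], or by a Turaev-Viro state sum [BW], applied to manifolds which may have boundary. Datt, Kodiyalam and Sunder [DKS] showed that a larger family of contractions determines $H$ up to *isomorphism*; see also [Me2]. That family is therefore not twist invariant. Hagge and Titsworth [HT] showed that, once a fusion ring has been fixed, some polynomials in the associativity constants separate the gauge classes. Completeness of indicators is known for Tambara-Yamagami categories [BJ]. Related questions about modular categories are studied in [MS], [BD] and [LT], where several small families of link invariants are shown to be incomplete.

The proof has two steps. The first recovers the simple objects from the numbers $\nu_\Gamma$, by adapting the gluing algebras used for graph homomorphisms [Lo], [FLS]. The second combines the closed orbit argument of [HT] with classical invariant theory. The result on rigidity that we need is:

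**Theorem 1.2.** [ENO, Theorem 2.27] *The Davydov-Yetter cohomology of a complex fusion category vanishes in positive degrees. In particular, suppose that $\eta_{X,Y}\in\operatorname{End}(X\otimes Y)$ is natural and satisfies*
$$\eta_{X,Y}\otimes1+\eta_{X\otimes Y,Z}=1\otimes\eta_{Y,Z}+\eta_{X,Y\otimes Z}.$$
*Then $\eta_{X,Y}=\lambda_X\otimes1+1\otimes\lambda_Y-\lambda_{X\otimes Y}$ for a natural endomorphism $\lambda$ of the identity functor.*

## 2. The indicator of a diagram

We call a spherical fusion category $\mathcal C$ *positive* if its simple objects $X_a$, $a\in I$, have dimensions $d_a>0$. A fusion category has at most one such spherical structure, so tensor equivalences preserve it [ENO, Section 8]. The category $\operatorname{Rep}H$ is positive, with $d_a=\dim X_a$. We put $N_{ab}^c=\dim\operatorname{Hom}(X_c,X_a\otimes X_b)$. For graphical calculus we refer to [TV].

**Definition 2.1.** A *diagram* $\Gamma$ consists of the following data.

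(i) A finite oriented graph drawn without crossings on the sphere. It may be disconnected, and may include circles without vertices.

(ii) A partition of the vertices into pairs $\{v,v'\}$.

(iii) For each pair, a bijection from the edge ends at $v$ to those at $v'$, which reverses the cyclic order and matches incoming ends with outgoing ends.

Following the edges, and jumping between matched ends, we obtain closed curves, called the *strands*. Let $s$ be the number of strands and $t$ the number of pairs. We call $t$ the *genus* of $\Gamma$.

Regard the sphere as the boundary of a ball, and attach a 1-handle at each pair of vertices. The strands become disjoint simple closed curves on an orientable handlebody of genus $t$. Attaching 2-handles along them gives a compact orientable 3-manifold $M_\Gamma$. Its fundamental group has one generator for each pair and one relator for each strand. Every compact connected orientable 3-manifold has the fundamental group of some $M_\Gamma$: choose a handle decomposition with one 0-handle and omit the 3-handles.

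A *coloring* $x$ assigns an element of $I$ to each strand. Given a pair $\{v,v'\}$, list the ends at $v$ in cyclic order and form $U=Y_1\otimes\cdots\otimes Y_n$. Here $Y_j$ is the color of the $j$th end if that end is outgoing, and its dual otherwise. The spaces $\operatorname{Hom}(\mathbf 1,U)$ and $\operatorname{Hom}(U,\mathbf 1)$ are dual under composition. Place dual bases at $v$ and $v'$, evaluate the planar graph, and sum over the bases for all pairs. Since $\mathcal C$ is spherical, the resulting number $\langle\Gamma,x\rangle$ does not depend on the choices. We define
$$\nu_\Gamma(\mathcal C)=\sum_x\Big(\prod_{\text{strands }\gamma}d_{x(\gamma)}\Big)\langle\Gamma,x\rangle,\qquad \nu_\Gamma(H)=\nu_\Gamma(\operatorname{Rep}H).$$
This is invariant under tensor equivalence, and multiplicative under disjoint union of diagrams.

For a Hopf algebra there is a direct formula. For each pair with $n$ ends, take a separate copy of $\sum\Lambda_1\otimes\cdots\otimes\Lambda_n$. Attach $\Lambda_j$ to the $j$th end at $v$ if that end is outgoing, and $S(\Lambda_j)$ if it is incoming. For a strand $\gamma$, let $h_\gamma$ be the product of the elements met along $\gamma$, written from right to left.

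**Lemma 2.2.** *With summation over Sweedler components,*
$$\nu_\Gamma(H)=\sum\prod_\gamma\chi_H(h_\gamma).$$
*In particular $\nu_\Gamma(H\otimes K)=\nu_\Gamma(H)\nu_\Gamma(K)$.*

*Proof.* Since $S^2=\mathrm{id}$, the forgetful functor preserves the pivotal structure, and we may evaluate graphs in vector spaces. The sum over dual bases at a pair is the projection of $U$ onto its invariants, which is the action of $\Lambda$. On a factor $V^*$, an element $h$ acts as the transpose of $S(h)$. Each strand now closes up to a trace, so
$$\langle\Gamma,x\rangle=\sum\prod_\gamma\chi_{x(\gamma)}(h_\gamma).$$
Sum over $x$, using $\chi_H=\sum_a d_a\chi_a$. $\square$

**Example 2.3.** Join two vertices by $n$ parallel edges.

(1) Orient all edges in the same direction, and shift the matching by one step. There is one strand, and for the appropriate direction of shift $\langle\Gamma,V\rangle=\nu_n(V)$. For $n=2$ we get $\nu_\Gamma(H)=\sum_V\nu_2(V)\dim V$, which is the trace of $S$ [LM].

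(2) Orient the edges arbitrarily, and match the two ends of each edge. Each edge is then a strand, and $\langle\Gamma,x\rangle=\dim\operatorname{Hom}(\mathbf 1,U)$. With suitable orientations this is $\delta_{ab}$ for $n=2$, and $N_{ab}^c$ for $n=3$.

A circle without vertices, colored by $a$, has value $d_a$. Its indicator is $\dim\mathcal C=\sum_a d_a^2$.

## 3. Recovering the simple modules

The number $\nu_\Gamma$ is a sum over all colorings. In this section we show that the individual terms can be recovered.

An *$r$-marked diagram* is a diagram in which $r$ distinct strands are numbered $1,\dots,r$. For $x\in I^r$, put
$$f_\Gamma(x)=\Big(\prod_{i=1}^r d_{x_i}^{-1}\Big)\sum_y\Big(\prod_{\gamma\text{ unmarked}} d_{y(\gamma)}\Big)\langle\Gamma,(x,y)\rangle,\qquad \mu(x)=\prod_{i=1}^r d_{x_i}^2,$$
where $y$ runs over the colorings of the unmarked strands. Then
$$\nu_\Gamma(\mathcal C)=\sum_{x\in I^r}\mu(x)f_\Gamma(x).\tag{3.1}$$
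If $\Gamma$ consists of $r$ circles, then $f_\Gamma=1$.

**Lemma 3.2.** *For any $r$-marked diagrams $\Gamma_1,\Gamma_2$ there is an $r$-marked diagram $\Gamma$ such that $f_\Gamma=f_{\Gamma_1}f_{\Gamma_2}$ in every positive fusion category.*

*Proof.* Draw $\Gamma_1$ and $\Gamma_2$ side by side. For each $i$, insert a bivalent vertex $v_i$ on the $i$th marked strand of $\Gamma_1$, and a bivalent vertex $v_i'$ on that of $\Gamma_2$. Pair $v_i$ with $v_i'$. The two strands merge into one, which we mark with $i$.

If this strand has color $a$, the spaces at $v_i$ and $v_i'$ are one-dimensional. They are spanned by the morphisms corresponding to $\mathrm{id}_{X_a}$, and these pair to $d_a$. Thus the new pair contributes the factor $d_a^{-1}$. So the value of $\Gamma$ is $\prod_i d_{x_i}^{-1}$ times the product of the values of $\Gamma_1$ and $\Gamma_2$, and the lemma follows. $\square$

Let $\mathcal C'$ be a second positive fusion category. We use primes for its data.

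**Lemma 3.3.** *Assume that $\nu_\Gamma(\mathcal C)=\nu_\Gamma(\mathcal C')$ for all $\Gamma$. For each $x\in I^r$ there is $x'\in (I')^r$ such that $f_\Gamma(x)=f'_\Gamma(x')$ for all $r$-marked $\Gamma$.*

*Proof.* Each $\Gamma$ defines a function $(f_\Gamma,f'_\Gamma)$ on the finite set $\Omega=I^r\sqcup(I')^r$. By Lemma 3.2 these functions span a unital subalgebra $A$ of $\mathbb C^\Omega$. Such a subalgebra consists of all functions which are constant on the blocks of some partition of $\Omega$. By (3.1), every $\varphi\in A$ satisfies
$$\sum_{z\in I^r}\mu(z)\varphi(z)=\sum_{z'\in(I')^r}\mu'(z')\varphi(z').$$
Take for $\varphi$ the characteristic function of the block containing $x$. The left side is positive, so this block meets $(I')^r$. $\square$

**Proposition 3.4.** *Assume that $\nu_\Gamma(\mathcal C)=\nu_\Gamma(\mathcal C')$ for all $\Gamma$. Then there is a bijection $\pi:I\to I'$ which preserves dimensions and fusion coefficients, and satisfies*
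$$\langle\Gamma,x\rangle=\langle\Gamma,\pi\circ x\rangle'$$
*for every diagram $\Gamma$ and every coloring $x$.*

*Proof.* Fix $q\ge2$ and let $r=q|I|$. Choose $z\in I^r$ in which every element of $I$ occurs $q$ times, and let $z'$ be given by Lemma 3.3.

For $i\ne j$, take the diagram of Example 2.3(2) with two edges, and mark its strands with $i$ and $j$. Use circles for the remaining marks. We obtain
$$\frac{\delta_{z_i,z_j}}{d_{z_i}d_{z_j}}=\frac{\delta_{z'_i,z'_j}}{d'_{z'_i}d'_{z'_j}}.$$
Hence $z'_i=\pi_q(z_i)$ for an injective map $\pi_q:I\to I'$. Since $q\ge2$ and dimensions are positive, $\pi_q$ preserves dimensions. The diagram with one circle gives $\dim\mathcal C=\dim\mathcal C'$, so $\pi_q$ is bijective.

Now let $x$ be a coloring of $\Gamma$ which uses no color more than $q$ times. Add circles to $\Gamma$, and mark all strands in such a way that the coloring becomes $z$. Lemma 3.3 then gives $\langle\Gamma,x\rangle=\langle\Gamma,\pi_q\circ x\rangle'$.

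There are only finitely many bijections, so one bijection $\pi$ equals $\pi_q$ for infinitely many $q$. It satisfies the required equality for all $\Gamma$ and $x$. By Example 2.3(2), it preserves the fusion coefficients. $\square$

## 4. The associativity constraint

Fix the fusion rules $(I,N)$ of a fusion category, and vector spaces $W_{ab}^c$ of dimension $N_{ab}^c$. Let $\mathcal G=\prod_{a,b,c}GL(W_{ab}^c)$, and put
$$L_{abc}^u=\bigoplus_eW_{ab}^e\otimes W_{ec}^u,\qquad R_{abc}^u=\bigoplus_fW_{bc}^f\otimes W_{af}^u,$$
$$\mathcal V=\bigoplus_{a,b,c,u}\operatorname{Hom}(L_{abc}^u,R_{abc}^u)\oplus\operatorname{Hom}(R_{abc}^u,L_{abc}^u).$$

Let $\mathcal C$ be a fusion category with these fusion rules, and identify $W_{ab}^c$ with $\operatorname{Hom}(X_c,X_a\otimes X_b)$. The associator and its inverse give a point $p=(F,\bar F)\in\mathcal V$.

Conversely, a point at which $\bar F=F^{-1}$ and the pentagon identity holds defines a semisimple monoidal category. No further unit condition is needed, because tensoring with the unit label is an equivalence [EGNO, Definition 2.1.1]. Points in the same $\mathcal G$-orbit define equivalent monoidal categories.

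The next lemma is essentially in [HT]. We include a proof, since we need the orbit to be closed in all of $\mathcal V$.

**Lemma 4.1.** *The orbit of the point $p$ of a fusion category is Zariski closed in $\mathcal V$.*

*Proof.* Let $q$ lie in the closure of the orbit. The pentagon identity and the equation $\bar F=F^{-1}$ hold at $q$, so $q$ defines a semisimple monoidal category. We first show that this category is rigid.

Write $a^*$ for the label dual to $a$, and $1$ for the unit label. Let $z_a$ and $\bar z_a$ be the components of $F_{aa^*a}^a$ and $\bar F_{aa^*a}^a$ with $e=f=1$. They are maps in opposite directions between two one-dimensional spaces. Thus $\bar z_az_a$ is a $\mathcal G$-invariant polynomial. It is nonzero at $p$, by the zigzag identities in $\mathcal C$, and hence it is nonzero at $q$.

In the category defined by $q$, choose nonzero morphisms $\mathbf 1\to X_a\otimes X_{a^*}$ and $X_{a^*}\otimes X_a\to\mathbf 1$. Their two zigzag composites are nonzero multiples of $z_a$ and $\bar z_{a^*}$. Rescale so that the first composite is the identity. The second is then a nonzero idempotent on a simple object, so it is also the identity. Thus $X_{a^*}$ is a left dual of $X_a$ for every $a$. Since $a^{**}=a$, right duals exist as well, and $q$ defines a fusion category.

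An element of the Lie algebra of $\mathcal G$ is the same as a natural endomorphism $\eta_{X,Y}$ of the tensor product. It annihilates $q$ exactly when it satisfies the equation in Theorem 1.2. By that theorem, the Lie algebra of the stabilizer of $q$ consists of the families of scalars $\lambda_a+\lambda_b-\lambda_c$ on $W_{ab}^c$, with $\lambda\in\mathbb C^I$. The same description holds at $p$. Therefore the orbits of $p$ and $q$ have the same dimension.

An orbit in the boundary of another orbit has smaller dimension. So $q$ lies in the orbit of $p$. $\square$

We use two standard facts about the reductive group $\mathcal G$ [P]. First, disjoint closed orbits in $\mathcal V$ are separated by an invariant polynomial. Second, by the first fundamental theorem, invariant polynomials are spanned by *complete contractions*. To form one, take a tensor product of blocks of $F$ and $\bar F$, and contract every factor $W_{ab}^c$ with a factor $(W_{ab}^c)^*$.

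**Lemma 4.2.** *For each complete contraction $P$ there are a diagram $\Gamma$, a coloring $x$ and integers $k_a$ such that*
$$P(p)=\Big(\prod_a d_a^{k_a}\Big)\langle\Gamma,x\rangle$$
*for the point $p$ of every positive fusion category with fusion rules $(I,N)$.*

*Proof.* Identify $(W_{ab}^c)^*$ with $\operatorname{Hom}(X_a\otimes X_b,X_c)$ by composition. The block of $F_{abc}^u$ indexed by $e,f$ is the multilinear form whose value is the scalar composite
$$X_u\to X_e\otimes X_c\to(X_a\otimes X_b)\otimes X_c\to X_a\otimes(X_b\otimes X_c)\to X_a\otimes X_f\to X_u.$$
This scalar is $d_u^{-1}$ times the trace of the composite. The trace is the value of a planar tetrahedral graph, with one vertex for each of the four arguments. The same holds for the blocks of $\bar F$.

Draw one tetrahedron for each block in $P$. A contraction joins a vertex of type $\operatorname{Hom}(X_c,X_a\otimes X_b)$ to a vertex of type $\operatorname{Hom}(X_a\otimes X_b,X_c)$. Pair these vertices, and match the corresponding ends. This reverses the cyclic order and matches incoming ends with outgoing ends. We obtain a diagram $\Gamma$. Matched ends carry the same label, so the labels define a coloring $x$.

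The pairing used in $\langle\Gamma,x\rangle$ is the trace of the composite, which is $d_c$ times the pairing used in $P$. Hence each contraction contributes a factor $d_c$, and each tetrahedron contributes a factor $d_u^{-1}$. These factors depend only on the pattern of the contraction. $\square$

**Theorem 4.3.** *Positive fusion categories $\mathcal C$ and $\mathcal C'$ are tensor equivalent if and only if $\nu_\Gamma(\mathcal C)=\nu_\Gamma(\mathcal C')$ for every diagram $\Gamma$.*

*Proof.* Necessity was noted in Section 2. Assume that the indicators agree, and identify $I$ with $I'$ by Proposition 3.4. The two categories then give points $p,p'$ of the same space $\mathcal V$. By Proposition 3.4 and Lemma 4.2, all complete contractions agree at $p$ and $p'$, and hence so do all invariant polynomials. Both orbits are closed by Lemma 4.1. Therefore they coincide. $\square$

Theorem 1.1 follows. We also see that the indicators account for all twist invariants.

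**Corollary 4.4.** *Fix $n$. Finitely many diagrams distinguish the twist classes of semisimple Hopf algebras of dimension $n$. Every complex-valued function on these classes is a linear combination of the $\nu_\Gamma$.*

*Proof.* There are finitely many classes [St], and the $\nu_\Gamma$ separate them. The span of the $\nu_\Gamma$ is a unital algebra, by disjoint union of diagrams. It is therefore the algebra of all functions. $\square$

## 5. Groups and abelian extensions

Finite groups $G$ and $G'$ are *isocategorical* if $\operatorname{Rep}G$ and $\operatorname{Rep}G'$ are tensor equivalent. Such groups need not be isomorphic, although they are isomorphic when their order is odd [EG]. By contrast, the numbers of homomorphisms from all finitely presented groups determine a finite group up to isomorphism, by the argument of [Lo].

**Theorem 5.1.** *Finite groups $G$ and $G'$ are isocategorical if and only if*
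$$|\operatorname{Hom}(\pi_1M,G)|=|\operatorname{Hom}(\pi_1M,G')|$$
*for every compact connected orientable 3-manifold $M$, possibly with boundary.*

*Proof.* In $\mathbb CG$ we have $\Lambda=|G|^{-1}\sum_g g$ and $\chi_H(g)=|G|\delta_{g,1}$. In Lemma 2.2 we therefore choose one group element for each pair, and require every strand word to be trivial. This gives
$$\nu_\Gamma(\mathbb CG)=|G|^{s-t}\,|\operatorname{Hom}(\pi_1M_\Gamma,G)|.\tag{5.2}$$
Either condition in the theorem implies $|G|=|G'|$; for the second, take a solid torus. Now apply Theorem 1.1. $\square$

Next let $L$ act on $G$ by automorphisms. Let $A=(\mathbb CG)^*\#\mathbb CL$ be the cocentral abelian extension with trivial cocycles, as in [KMM]. Group algebras, their duals and their Drinfeld doubles all have this form.

**Corollary 5.3.** *For such an $A$, every $\nu_\Gamma(A)$ is positive. Consequently, if $H\otimes A$ and $K\otimes A$ are twist equivalent, then so are $H$ and $K$.*

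*Proof.* In the basis $p_gx$, with $g\in G$ and $x\in L$, the multiplication, comultiplication and antipode have coefficients $0$ and $1$. Moreover
$$\Lambda=|L|^{-1}\sum_xp_1x,\qquad\chi_A(p_gx)=|L|\,\delta_{x,1}.$$
So all terms in Lemma 2.2 are nonnegative. The term in which all group elements are trivial is positive. We may thus cancel $\nu_\Gamma(A)$ from $\nu_\Gamma(H)\nu_\Gamma(A)=\nu_\Gamma(K)\nu_\Gamma(A)$ and apply Theorem 1.1. $\square$

We now show that the genus needed in Theorem 1.1 grows at least logarithmically with the dimension. We use quotients of Heisenberg groups. Their similar subgroup structure was studied by Wilson [W].

**Proposition 5.4.** *Let $p$ be an odd prime and $e\ge7$ a prime. There are two groups of order $p^{2e+2}$ whose group algebras are not twist equivalent, but have the same $\nu_\Gamma$ for all $\Gamma$ of genus less than $2e$.*

*Proof.* Let $E=\mathbb F_{p^e}$, and choose $\alpha\in E\setminus\mathbb F_p$. On the $\mathbb F_p$-space $E^2$ define alternating forms
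$$B_i(v,w)=\operatorname{Tr}\big(\alpha^i\det(v,w)\big),\qquad i=0,1.$$
Let $G_\alpha=E^2\times\mathbb F_p^2$, with multiplication
$$(v,z)(w,z')=\big(v+w,\;z+z'+\tfrac12(B_0(v,w),B_1(v,w))\big).$$
This group has class 2, exponent $p$, and commutator subgroup $\mathbb F_p^2$.

The Pfaffian of $y_0B_0+y_1B_1$ is a nonzero constant times the norm form of $y_0+y_1\alpha$. Hence $G_\alpha\cong G_\beta$ only if $\alpha$ and $\beta$ lie in the same orbit of $PGL_2(\mathbb F_p)\times\operatorname{Gal}(E/\mathbb F_p)$. Since $p^e-p>e(p^3-p)$, two of these groups are not isomorphic. They have odd order, so they are not isocategorical.

By (5.2), it remains to show that $|\operatorname{Hom}(\pi,G_\alpha)|$ is independent of $\alpha$ whenever $\pi$ has fewer than $2e$ generators. We may replace $\pi$ by its largest quotient of class at most 2 and exponent $p$. This quotient has a minimal generating set of size $u<2e$. Its relations, within this variety of groups, form a space $R$ of alternating $u\times u$ matrices over $\mathbb F_p$.

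A homomorphism to $G_\alpha$ is given by $u$ arbitrary elements of $\mathbb F_p^2$, together with $a,b\in E^u$ such that
$$\operatorname{Tr}(\alpha^i\,a^TYb)=0\qquad(Y\in R,\ i=0,1).$$
Orthogonality of additive characters gives
$$|\operatorname{Hom}(\pi,G_\alpha)|=\frac{p^{2u}}{|R|^2}\sum_{Y_0,Y_1\in R}|E|^{\,2u-\operatorname{rank}(Y_0+\alpha Y_1)}.$$
The rank of an alternating matrix is determined by which of its principal Pfaffians vanish. Here these Pfaffians are polynomials in $\alpha$ over $\mathbb F_p$, of degree at most $u/2<e$. Such a polynomial vanishes at $\alpha$ only if it is zero. So the ranks do not depend on $\alpha$. $\square$

We have not obtained a matching upper bound on the genus.

## 6. Hopf algebras which are not semisimple

From now on $k$ is any algebraically closed field, and $H$ and $K$ are arbitrary finite-dimensional Hopf algebras over $k$. Invariants given by traces can no longer be complete.

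**Example 6.1.** Assume $\operatorname{char}k\neq2$. Let $H_\lambda$ be the 8-dimensional Hopf algebra generated by a group-like element $g$ and an element $x$, with
$$g^4=1,\quad gx=-xg,\quad x^2=\lambda(1-g^2),\quad\Delta(x)=x\otimes1+g\otimes x.$$
All $H_\lambda$ with $\lambda\ne0$ are isomorphic. Thus every isomorphism invariant which is polynomial in the structure constants has the same value on $H_0$ and $H_1$. However, $H_1$ has a two-dimensional simple module and $H_0$ does not. So they are not twist equivalent.

Away from characteristic 2, the indicator of a simple module of a semisimple and cosemisimple Hopf algebra can also be written without a trace. It is the difference between the dimensions of the spaces of symmetric and skew-symmetric invariant forms [LM]. It is invariants of this kind, dimensions of solution spaces, which remain complete in general. The argument is more formal than that of Theorem 1.1. It is close to Meir's description of an algebraic structure by a symmetric tensor category [Me1].

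Put $E_i(H)=H^{\otimes i}$ for $i=1,2,3$. For $h,h'\in E_1$ and $x,y\in E_2$, consider the six bilinear maps
$$hh',\qquad\Delta(h)x,\qquad x(h\otimes1),\qquad x(1\otimes h),$$
$$(\Delta\otimes\mathrm{id})(x)(y\otimes1),\qquad(\mathrm{id}\otimes\Delta)(x)(1\otimes y).\tag{6.2}$$

**Lemma 6.3.** *$H$ and $K$ are twist equivalent if and only if there are linear isomorphisms $t_i:E_i(H)\to E_i(K)$ which intertwine the maps (6.2).*

*Proof.* If $H=K^J$, take $t_1=\mathrm{id}$, let $t_2$ be left multiplication by $J$, and let $t_3$ be left multiplication by $(\Delta_K\otimes\mathrm{id})(J)(J\otimes1)$. The twist equation shows that these intertwine (6.2).

Conversely, suppose the $t_i$ are given. By the first map, $t_1$ is an algebra isomorphism. Put $J=t_2(1\otimes1)$. The third and fourth maps give $t_2(x)=J\,(t_1\otimes t_1)(x)$, so $J$ is invertible. The second gives
$$J\,(t_1\otimes t_1)\Delta_H(h)=\Delta_K(t_1h)\,J.$$
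The last two, with $x=y=1\otimes1$, give
$$(\Delta_K\otimes\mathrm{id})(J)(J\otimes1)=t_3(1\otimes1\otimes1)=(\mathrm{id}\otimes\Delta_K)(J)(1\otimes J).$$
Applying $\mathrm{id}\otimes\varepsilon\otimes\mathrm{id}$ shows that $(\varepsilon\otimes\mathrm{id})(J)$ and $(\mathrm{id}\otimes\varepsilon)(J)$ are the same nonzero scalar. After rescaling, $J$ is a twist and $t_1$ is an isomorphism $H\to K^J$. $\square$

A *type* $w$ is a finite word in the symbols $E_i,E_i^*$. We write $E_w(H)$ for the corresponding tensor product, with $E_\emptyset=k$. An *elementary operator* $\Phi:w\to w'$ applies one of the following at a specified position, and is the identity elsewhere:

- a map from (6.2);
- an evaluation $E_i^*\otimes E_i\to k$ or a coevaluation $k\to E_i\otimes E_i^*$;
- the interchange of two adjacent factors.

A *system* $\Sigma$ is a finite set of homogeneous linear equations in finitely many unknown vectors $u_j$ of specified types. Each equation is a $k$-linear combination of terms $u_j$ and $\Phi(u_j)$, all of one type. A system can be read in any Hopf algebra. Let $\delta_\Sigma(H)$ be the dimension of its solution space in $H$.

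**Theorem 6.4.** *Finite-dimensional Hopf algebras $H$ and $K$ over an algebraically closed field are twist equivalent if and only if $\delta_\Sigma(H)=\delta_\Sigma(K)$ for every system $\Sigma$.*

*Proof.* The maps $t_i$ of Lemma 6.3 and their inverse transposes intertwine all elementary operators. This proves necessity.

Assume that the numbers $\delta_\Sigma$ agree. Choose bases, and let $\mathcal R$ be the polynomial ring in the entries of unknown matrices
$$t_i:E_i(H)\to E_i(K),\qquad \bar t_i:E_i(H)^*\to E_i(K)^*.$$
Let $\mathfrak a$ be the ideal generated by the equations stating that these matrices intertwine (6.2), the evaluations and the coevaluations. At a zero of $\mathfrak a$, the last two conditions make $t_i$ invertible. By Lemma 6.3 and the Nullstellensatz, it suffices to show that $1\notin\mathfrak a$.

Suppose that $1$ is a linear combination of products of monomials with these generators. Choose $D$ at least two more than the degree of every monomial used. For $|w|\le D$, consider unknown linear maps $T_w:E_w(H)\to E_w(K)$, subject to
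$$T_{w'}\,\Phi^H=\Phi^K\,T_w\tag{6.5}$$
for all elementary operators $\Phi:w\to w'$ with $|w|,|w'|\le D$. Regard the columns of the $T_w$ as unknown vectors, and the entries of $\Phi^H$ as fixed scalars. Then (6.5) is a system $\Sigma$, read in $K$. Let $\Sigma'$ be obtained by adding the equation $T_\emptyset=0$.

When $\Sigma$ is read in $H$, the identity maps are a solution. Hence $\delta_\Sigma(H)>\delta_{\Sigma'}(H)$. The same inequality holds for $K$, so (6.5) has a solution with $T_\emptyset=1$.

Let $t_w$ be the tensor product of the matrices $t_i,\bar t_i$ prescribed by $w$. Every monomial of degree at most $D$ is an entry of some $t_w$. Send it to the corresponding entry of $T_w$. This is well defined, because the $T_w$ commute with permutations of the factors. We obtain a linear functional $\ell$ on the polynomials of degree at most $D$, with $\ell(1)=1$.

Each of our products of a monomial with a generator is an entry of $t_{w'}\Phi^H-\Phi^Kt_w$, for an elementary operator $\Phi$ with $|w|,|w'|\le D$. By (6.5), $\ell$ vanishes on all of these products. Thus $\ell(1)=0$, a contradiction. $\square$
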